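\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\ut}{{\underline t}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Minimax Accuracy of Entropic Implied Pricing\\ of Bermudan Options with Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic calibration turns noisy European quotes into a model for pricing other contracts. We determine how much of the noise reaches those prices. We work with multi-period martingale models on nested bounded price ranges, with calendar spreads bounded away from zero. In entropic models of this kind, Bermudan prices are shown to be Lipschitz functions of the call prices in the uniform norm, even with path dependence and unquoted exercise dates. We then bound the error of the Bayesian entropic estimator. With $N$ quotes per maturity and marginal log-densities of smoothness $s\le2$, it recovers the Bermudan prices of the noise-free entropic model at the rate $(\log N/N)^{(s+2)/(2s+5)}$. No method does better, even for European calls. We also obtain the optimal rates for barrier options and transition densities, uniformly down to zero noise. The rate $(\log N/N)^{2/5}$ requires no smoothness, no tuning and no knowledge of the noise variance.
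\end{abstract}

\section{Introduction}

An inverse problem is seldom solved for its own sake. Given data
\begin{equation}
Y_j=(\mathcal Kf)_j+e_j,\qquad j=1,\dots,N,
\end{equation}
one reconstructs the signal $f$ in order to evaluate some functional $V(f)$. If the operator $\mathcal K$ is smoothing, its inversion amplifies the noise $e$. The practical question is whether $V$ inherits this amplification.

In implied option pricing, $f$ is the risk-neutral law of an asset and the data are call prices, which are double integrals of its marginal densities. A typical $V$ is the price of a Bermudan option. It depends on transition densities, which the calls do not determine, and the exercise decision makes it nonlinear.

The Minimum Cross Entropy (MCE) method of Buchen and Kelly \cite{BK}, Stutzer \cite{Stu} and Gulko \cite{Gul} selects the calibrated law $P$ nearest to a reference law $Q$ in the sense of
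\begin{equation}
D[P\|Q]=\int\log\frac{dP}{dQ}\,dP .
\end{equation}
For noisy quotes, Avellaneda {\it et al.} \cite{Av} replaced exact calibration by a quadratic penalty. Halperin \cite{Hal}, whose paper is our starting point, obtained such a penalty from the Maximum Aposteriori Probability (MAP) principle. He built a multi-period algorithm on it and proposed it for Bermudan options. That paper does not impose the martingale condition and gives no error bound. It observes a ``stability plateau'' for the weight of the entropy numerically, and leaves aside the non-convex problem produced by the Jeffreys prior for the noise.

With the martingale condition added, the MCE law is known as the martingale Schr\"odinger bridge \cite{HL,DHL,Guy}; soft price constraints are used in \cite{BCL}. For two marginals, its dual potentials were constructed by Nutz and Wiesel \cite{NW} and bounded in \cite{CCRW,CMS,KRW}. Three recent papers address stability. Kazeykina, Ren and Wang \cite{KRW} bound the relative entropy of two bridges with a common initial marginal by that of their terminal marginals. Chen, Xu and Zhang \cite{CXZ} show that the optimal value of a relaxed problem is H\"older continuous in the Wasserstein distance. For a related continuous-time problem with a fixed finite set of quotes, Chassagneux {\it et al.} \cite{CCLR} prove that the multipliers are locally Lipschitz and that the optimal law is continuous, without a rate. These papers allow several assets, which we do not. However, entropy and Wasserstein distances between marginals can be much larger than the error in call prices, so bounds in these distances retain some of the noise amplification (see Sect.~9).

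On the statistical side, Kargin \cite{Kar} proved consistency of a relaxed entropy estimator of the pricing kernel. Sprung and Hohage \cite{SH} give rates for entropic regularization under deterministic noise. Minimax rates from option quotes are known for exponential L\'evy models \cite{BR} and, by work of Lim and Zhang \cite{LZ}, for one maturity with basket quotes. Convex least squares estimates a single curve at the uniform rate $(\log N/N)^{2/5}$ away from the boundary \cite{DFJ}. We know of no earlier rate of convergence for Bermudan prices in a multi-period entropic model fitted to noisy quotes.

This paper makes two contributions. The first is deterministic: between entropic martingale models, the largest difference of normalized Bermudan prices is {\bf of the same order as the largest difference of call prices} (Theorem \ref{lip}). Nothing is assumed about the exercise boundary, and the marginals need not have densities. The second is a sharp error analysis of the MAP estimator (Theorems \ref{rates}--\ref{lower}). Let $\sigma$ be the noise level, let $s\in[0,2]$ be the smoothness of the marginal log-densities, and put
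\[
b=\max\big\{(\sigma^2\log N/N)^{1/(2s+5)},\ 1/N\big\}.
\]
A single calibration then has errors of the following orders, and none of them can be improved by any method.
\begin{center}
\begin{tabular}{ll}
\hline
Bermudan options, including Asian and lookback payoffs & $b^{s+2}$\\
The same with digital or barrier features & $b^{s+1}$\\
Transition densities, in the uniform norm ($s>0$) & $b^{s}$\\
\hline
\end{tabular}
\end{center}
Errors are measured against the martingale MCE model that exact quotes at all strikes would produce. Some such convention is unavoidable, since European quotes identify only the marginals.

Sect.~2 describes the algorithm. Sect.~3 derives a priori bounds, which Sect.~4 turns into the Lipschitz estimate. Sects.~5 and 6 analyze noisy data, and Sect.~7 treats the Jeffreys prior. Lower bounds are proved in Sect.~8. Sect.~9 gives examples and the limitations of the results.

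\section{Backward Recursive Algorithm}

Let $X_t$ be the discounted asset price at dates $t=0,\dots,n$. As in an implied tree, it takes values in a widening sequence of compact intervals $I_t=[a_t^-,a_t^+]$: $I_0=\{x_0\}$, and $I_{t-1}$ lies in the interior of $I_t$. The reference law $Q$ is Markov, with positive $C^\infty$ transition densities $q_t(x,y)$ on $I_{t-1}\times I_t$. Truncated lognormal densities are an example. $Q$ need not be a martingale.

Calls are quoted at the dates of a set $\T\subset\{1,\dots,n\}$ that contains $n$. For each $t\in\T$ there are $N\ge2$ strikes $K_{tj}$. They cut $I_t$ into $N+1$ pieces of lengths between $1/(\kappa N)$ and $\kappa/N$, where $\kappa\ge1$ is fixed. Write $Y$ for the vector of quotes and $C(P)$ for the vector of model prices $E_P(X_t-K_{tj})^+$.

With the entropic prior $e^{-hD}$ and Gaussian noise of variance $\sigma^2$, the MAP principle \cite{Hal} leads to the effective Lagrangian
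\begin{equation}\label{L}
L_\alpha[P]=D[P\|Q]+\frac{|C(P)-Y|^2}{2\alpha N},\qquad \alpha=\frac{h\sigma^2}{N}.
\end{equation}
We treat $\alpha>0$ as a free parameter and minimize over all {\it martingale} laws $P$. The solution follows the usual entropic duality \cite{Fri,DHL,BCL}; we derive it because its form is needed later. For given multipliers $\lambda=(\lambda_{tj})$, proceed as follows.

\medskip\noindent
{\bf 1.} Put $g_t(y)=\sum_j\lambda_{tj}(y-K_{tj})^+$ for $t\in\T$ and $g_t=0$ otherwise. Start with $t=n$ and $W_n=0$.\\
{\bf 2.} Form the measure $G_t(dy)=e^{g_t(y)+W_t(y)}dy$ on $I_t$.\\
{\bf 3.} For $x\in I_{t-1}$ compute
\begin{equation}\label{W}
W_{t-1}(x)=\min_{\theta\in\mathbb R}\ \log\int q_t(x,y)e^{\theta(y-x)}G_t(dy),
\end{equation}
and call the minimizer $\theta_{t-1}(x)$.\\
{\bf 4.} Define the transition kernel
\begin{equation}\label{ker}
P_t(x,dy)=q_t(x,y)\,e^{\theta_{t-1}(x)(y-x)-W_{t-1}(x)}\,G_t(dy).
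\end{equation}
{\bf 5.} If $t>1$, decrease $t$ by one and return to step 2.

\medskip
The measure $G_t$ charges both sides of $x$, so the integral in (\ref{W}) is strictly convex and coercive in $\theta$. The minimizer is therefore unique, and smooth in $(x,\lambda)$ by the implicit function theorem. Its first order condition says that (\ref{ker}) has mean $x$. The kernels thus define a Markov martingale law $P_\lambda$, with
\[
\log\frac{dP_\lambda}{dQ}=\sum_tg_t(x_t)+\sum_t\theta_{t-1}(x_{t-1})(x_t-x_{t-1})-W_0 .
\]
The second sum has mean zero under every martingale law $P$, whence
\begin{equation}\label{pyth}
D[P\|Q]=D[P\|P_\lambda]+\lambda\cdot C(P)-W_0(\lambda).
\end{equation}
It follows that $W_0(\lambda)=\max_P\{\lambda\cdot C(P)-D[P\|Q]\}$ is convex, with gradient $C(P_\lambda)$. The strongly concave function $\lambda\cdot Y-\frac12\alpha N|\lambda|^2-W_0(\lambda)$ has a unique maximizer, characterized by
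\begin{equation}\label{foc}
\alpha N\lambda=Y-C(P_\lambda).
\end{equation}
For this $\lambda$, Eqs.~(\ref{pyth}) and (\ref{foc}) give
\[
L_\alpha[P]-L_\alpha[P_\lambda]=D[P\|P_\lambda]+\frac{|C(P)-C(P_\lambda)|^2}{2\alpha N}.
\]
Hence $\hat P=P_\lambda$ is the unique MAP solution. It exists for all quotes, including those that contain arbitrage.\footnote{The forward recursion of \cite{Hal} does not in general minimize the joint entropy, contrary to what is stated there. With two dates and no martingale constraint, it makes the log-density of $X_1$ relative to $q_1$ piecewise linear. The joint minimizer has the additional term $\log\int q_2(x,y)e^{g_2(y)}dy$.}

\section{Canonical Models with Intermediate Time Levels}

We need bounds that do not depend on the number or the size of the multipliers, so we enlarge the family $P_\lambda$. For $t\in\T$, let $G_t$ be {\it any} finite positive measure on $I_t$ that charges both components of $I_t\setminus I_{t-1}$. For $t\notin\T$ keep $G_t=e^{W_t}dy$. The martingale law defined by (\ref{W}) and (\ref{ker}) will be called {\it canonical}.

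For $t\in\T$ let $\ut$ be the preceding date in $\T\cup\{0\}$. The kernels of the {\it block} of dates from $\ut$ to $t$ depend only on $G_t$. They are unchanged by the gauge transformation $G_t\to e^{c+c'y}G_t$, which adds $c+c'x$ to each of $W_\ut,\dots,W_{t-1}$ and subtracts $c'$ from each of $\theta_\ut,\dots,\theta_{t-1}$.

Let $\mu_t$ be laws on $I_t$ with mean $x_0$, and put $C_t(K)=\int(y-K)^+\mu_t(dy)$. We say that they have {\it gap} $\gamma>0$ if the calendar spreads satisfy
\begin{equation}\label{gap}
C_t(K)-C_\ut(K)\ge\gamma\qquad\text{for all }t\in\T,\ K\in I_{t-1}.
\end{equation}
A model has gap $\gamma$ if its marginals do.

The letter $A$ will denote large constants that may change from line to line. They depend only on the dates, the intervals, $Q$ and $\gamma$, and from Sect.~5 on also on $\kappa$ and the class parameters $s,B$. They never depend on $N$, $\alpha$, the noise or the contract.

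\medskip\noindent{\bf Smoothing.}
Let $\G_t(R)$ be the set of positive measures $G$ on $I_t$ with
\[
G(I_t)\le R,\qquad \int(y-a_{t-1}^+)^+dG\ge\frac1R,\qquad\int(a_{t-1}^--y)^+dG\ge\frac1R .
\]
Introduce the weak norm $\|G\|_*=\sup\{|\int f\,dG|:\|f\|_{C^2(I_t)}\le1\}$. Until $R$ is fixed below, $A$ may also depend on $R$.

Take $G,\bar G\in\G_t(R)$, and let $Z(x,\theta)$ and $\bar Z(x,\theta)$ be the corresponding integrals in (\ref{W}). We have $Z(x,0)\le R\max q_t$. Since $e^v\ge v^+$, we also have $Z(x,\theta)\ge|\theta|\min q_t/R$. The minimizers therefore satisfy $|\theta|\le A$. In that range the derivatives of $Z$ up to order three are bounded by $A$, and $Z\ge1/A$. Moreover $\partial_\theta^2Z\ge1/A$, because $\int(y-x)^2dG\ge R^{-3}$ by the Cauchy--Schwarz inequality. Differentiating the equation $\partial_\theta Z=0$ in $x$ gives
\begin{equation}\label{sm1}
\|\theta_{t-1}\|_{C^2}+\|W_{t-1}\|_{C^2}\le A .
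\end{equation}
In the same range, $|Z-\bar Z|+|\partial_\theta(Z-\bar Z)|\le A\|G-\bar G\|_*$. At the two minimizers, $|\theta-\bar\theta|\le A|\partial_\theta Z(x,\bar\theta)|=A|\partial_\theta(Z-\bar Z)(x,\bar\theta)|$. Hence
\begin{equation}\label{sm2}
\|\theta_{t-1}-\bar\theta_{t-1}\|_\infty+\|W_{t-1}-\bar W_{t-1}\|_\infty\le A\|G-\bar G\|_* .
\end{equation}
If $t-1>\ut$, then $e^{W_{t-1}}dy$ and $e^{\bar W_{t-1}}dy$ belong to $\G_{t-1}(A)$, at weak distance at most $A\|G-\bar G\|_*$. By induction, (\ref{sm1}) and (\ref{sm2}) hold at all dates $\ut,\dots,t-1$.

The law of the block is
\begin{gather}
\Pi=e^{\Xi}\,\mu_\ut(dx_\ut)\,dx_{\ut+1}\cdots dx_{t-1}\,G(dx_t),\label{block}\\
\Xi=\sum_{i=\ut+1}^t\big[\log q_i(x_{i-1},x_i)+\theta_{i-1}(x_{i-1})(x_i-x_{i-1})\big]-W_\ut(x_\ut).\nonumber
\end{gather}
Let $\Gamma_G(x_\ut,x_t)$ be the integral of $e^\Xi$ over the intermediate variables. Then
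\begin{equation}\label{Gam}
\Gamma_G\ge1/A,\qquad\|\Gamma_G\|_{C^2}\le A,\qquad\|\Gamma_G-\Gamma_{\bar G}\|_\infty\le A\|G-\bar G\|_* .
\end{equation}
Taking the last marginal of (\ref{block}), we find
\begin{equation}\label{beta}
G=e^{\beta_t}\mu_t,\qquad e^{-\beta_t(y)}=\int\Gamma_G(x,y)\mu_\ut(dx),\qquad\|\beta_t\|_{C^2}\le A .
\end{equation}
A gauge transformation adds $c+c'y$ to $\beta_t$.

\medskip\noindent{\bf The gap controls $R$.}
For one step, strict convex order is known to bound the potentials up to gauge \cite{CMS,KRW}, and \cite{KRW} proves this by comparison with a convex log-partition function. We need a version that is uniform over all marginals with gap $\gamma$ and allows intermediate dates.

Fix a block of a canonical model with gap $\gamma$. Write $G=G_t$, $\mu=\mu_\ut$, $\nu=\mu_t$ and $\Lambda(\theta)=\log\int e^{\theta y}dG$. The range of the increasing function $\Lambda'$ contains $I_{t-1}$. Choose the gauge in which $\Lambda(0)=0$ and $\Lambda'(0)=a_{t-1}^-$, and define $H\ge0$ by $\Lambda'(H)=a_{t-1}^+$. The convex function
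\[
\psi(y)=\max_{0\le\theta\le H}[\theta y-\Lambda(\theta)]
\]
vanishes to the left of $I_{t-1}$ and has slope $H$ to the right of it. By (\ref{gap}),
\begin{equation}\label{low}
\int\psi\,d(\nu-\mu)=\int(C_t-C_\ut)\,d\psi'\ge\gamma H .
\end{equation}
For $y\in I_t$, rounding $\theta$ down to an integer changes $\theta y-\Lambda(\theta)$ by at most $|I_t|$. Therefore
\begin{equation}\label{sht}
\int e^\psi dG\le e^{|I_t|}\sum_{0\le k\le H}\int e^{ky-\Lambda(k)}dG\le A(1+H).
\end{equation}

On $I_{t-1}$ we have $W_{t-1}(x)\ge\min_\theta[\Lambda(\theta)-\theta x]-A=-\psi(x)-A$. Suppose that $W_i\ge-\psi-c$ on $I_i$ at an intermediate date $i$. In the integral defining $W_{i-1}(x)$, keep only $|y-x|\le\rho$, where $\rho=1/(A(1+H))$ is so small that this interval lies in $I_i$. On it $\psi(y)\le\psi(x)+1$, and the integral of $e^{\theta(y-x)}$ is at least $2\rho$ for every $\theta$. Thus $W_{i-1}\ge-\psi-c-A-\log(1+H)$, and by induction
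\[
W_\ut\ge-\psi-A-n\log(1+H).
\]
For bounded $f$, Jensen's inequality gives $E_\Pi[f(X_t)-\Xi]\le\log E_\Pi e^{f(X_t)-\Xi}$. By (\ref{block}), the right side is at most $A+\log\int e^fdG$. The martingale terms of $\Xi$ have mean zero, so
\begin{equation}\label{DV}
\int f\,d\nu\le\log\int e^fdG+\int\psi\,d\mu+A+n\log(1+H).
\end{equation}
With $f=\psi$, Eqs.~(\ref{low})--(\ref{DV}) yield $\gamma H\le A+(n+1)\log(1+H)$. Hence $H\le A$, and $0\le\psi\le A$ on $I_t$.

At the endpoints of $I_{t-1}$, (\ref{gap}) and put--call parity give
\begin{equation}\label{tails}
\int(y-a_{t-1}^+)^+d\nu\ge\gamma,\qquad\int(a_{t-1}^--y)^+d\nu\ge\gamma .
\end{equation}
So $U=\{y>a_{t-1}^++\gamma/2\}$ has $\nu(U)\ge\gamma/(2|I_t|)$, and in particular $G(U)>0$. For $f=-{\bf 1}_U\log G(U)$ we have $\int e^fdG\le2$, and (\ref{DV}) gives $G(U)\ge1/A$. The left tail is treated in the same way. Since $G$ has mass one, we have proved the following.

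\begin{lemma}\label{apriori}
There is $R$, depending only on the dates, the intervals, $Q$ and $\gamma$, such that every canonical model with gap $\gamma$ has $G_t\in\G_t(R)$ for all $t\in\T$ in a suitable gauge. In this gauge, (\ref{sm1}), (\ref{sm2}), (\ref{Gam}) and (\ref{beta}) hold throughout each block.
\end{lemma}

\section{Response to Errors in Call Prices}

We now compare two canonical models $P$ and $\bar P$ with gap $\gamma$. The distance between their quoted marginals can be measured by
\[
\delta_2=\max_{t\in\T}\|C_t-\bar C_t\|_\infty,\quad
\delta_1=\max_{t\in\T}\|F_t-\bar F_t\|_\infty,\quad
\delta_0=\max_{t\in\T}\|\log(p_t/\bar p_t)\|_\infty .
\]
Here $F_t$ is the distribution function of $\mu_t$ and $p_t$ is its density. The distance $\delta_0$ is used only when positive densities exist.

For a function of one variable, with Var denoting total variation, put
\[
[f]_1=\sup|f|+\mathrm{Var}\,f,\qquad[f]_2=\sup|f|+\sup|f'|+\mathrm{Var}\,f',
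\]
where $f$ must be Lipschitz in the second case. Replication by digitals, or by cash, stock and calls \cite{CM}, gives
\begin{equation}\label{span}
\Big|\int f\,d(\mu_t-\bar\mu_t)\Big|\le[f]_r\,\delta_r,\qquad r=1,2 .
\end{equation}
In particular $\|\mu_t-\bar\mu_t\|_*\le A\delta_2$.

\medskip\noindent{\bf Potentials.}
We first show that the potentials differ by $O(\delta_2)$. Without the martingale condition, stability of potentials in weak norms is due to Carlier, Chizat and Laborde \cite{CCL}. The use of the symmetrized entropy modulo affine functions, in (\ref{sym}) below, also appears in \cite{KRW}. It cannot be applied directly to $P$ and $\bar P$, which may be mutually singular, so we insert a third model between them.

Fix a block, with initial marginals $\mu,\bar\mu$ and terminal marginals $\nu,\bar\nu$. By Lemma \ref{apriori}, $G=e^\beta\nu$ and $\bar G=e^{\bar\beta}\bar\nu$, with $\beta$ and $\bar\beta$ bounded in $C^2$. Change the gauge of $\bar G$ so that $f=\bar\beta-\beta$ is orthogonal to affine functions in $L^2(\nu)$. By (\ref{tails}) the variance of $\nu$ is at least $\gamma^2$. The gauge coefficients are therefore bounded by $A$, and all our bounds persist with a larger $R$.

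Put $\tilde G=e^{\bar\beta}\nu$. By (\ref{tails}) it belongs to $\G_t(A)$, and
\begin{equation}\label{tG}
\|\tilde G-\bar G\|_*=\|e^{\bar\beta}(\nu-\bar\nu)\|_*\le A\delta_2 .
\end{equation}
Let $\tilde\Pi$ be the block law that starts from $\mu$ and has the kernels generated by $\tilde G$. Its terminal marginal is $\rho\,\nu$, where
\[
\rho(y)=e^{\bar\beta(y)}\int\Gamma_{\tilde G}(x,y)\mu(dx),\qquad\text{while}\qquad1=e^{\bar\beta(y)}\int\Gamma_{\bar G}(x,y)\bar\mu(dx).
\]
Subtracting, and using (\ref{Gam}), (\ref{span}) and (\ref{tG}), we obtain $\|\rho-1\|_\infty\le A\delta_2$.

By (\ref{block}), $\ell=\log(d\tilde\Pi/d\Pi)$ is the sum of $f(x_t)$, a function of $x_\ut$, and martingale terms. Also $|\ell|\le A$. Both laws are martingales started from $\mu$, so
\begin{equation}\label{sym}
\frac1AE_\Pi\ell^2\le E_\Pi[\ell(e^\ell-1)]=E_{\tilde\Pi}\ell-E_\Pi\ell=\int f(\rho-1)\,d\nu\le A\delta_2\|f\|_{L^2(\nu)} .
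\end{equation}
Given the earlier coordinates, $\ell-f(x_t)$ is affine in $x_t$, and the conditional law of $x_t$ under $\Pi$ is at least $\nu/A$. Orthogonality then gives $E_\Pi\ell^2\ge\|f\|^2_{L^2(\nu)}/A$. Hence $\|f\|_{L^2(\nu)}\le A\delta_2$, which implies $\|G-\tilde G\|_*\le A\delta_2$. Together with (\ref{tG}),
\[
\|G-\bar G\|_*\le A\delta_2 .
\]
By (\ref{sm2}), (\ref{Gam}), (\ref{beta}) and (\ref{span}), the functions $\theta$, $W$ and $\beta$ of the two models now differ uniformly by at most $A\delta_2$.

Let $m_t=\mu_t$ for $t\in\T$, and let $m_t$ be Lebesgue measure on $I_t$ otherwise. In terms of the kernels (\ref{ker}), we have shown that
\begin{equation}\label{k}
\begin{gathered}
P_t(x,dy)=k_t(x,y)\,m_t(dy),\\
k_t\ge1/A,\qquad\|k_t\|_{C^2}\le A,\qquad\|k_t-\bar k_t\|_\infty\le A\delta_2 .
\end{gathered}
\end{equation}

\medskip\noindent{\bf Contracts.}
A Bermudan contract is a sequence of Borel payoffs $\phi_t(x_1,\dots,x_t)\ge0$, equal to zero on dates without exercise. Its price is $V_\phi(P)=\sup_\tau E_P\phi_\tau$, where $\tau\in\{1,\dots,n\}$ runs over stopping times of the price process. For a function of several variables, let $[\,\cdot\,]_r$ be the supremum of the one-variable norms obtained by freezing all variables but one. Define
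\[
d_r(P,\bar P)=\sup\big\{|V_\phi(P)-V_\phi(\bar P)|:\ [\phi_t]_r\le1\text{ for all }t\big\},\qquad r=1,2 .
\]
Let $d_0(P,\bar P)$ be the largest uniform distance between the logarithms of corresponding transition densities.

The norms $[\,\cdot\,]_r$ obey Minkowski's inequality for integrals, and
\begin{equation}\label{alg}
[kf]_r\le A\|k\|_{C^2}[f]_r,\qquad[\max(f,g)]_r\le A([f]_r+[g]_r).
\end{equation}
Only the last inequality for $r=2$ needs comment. In one variable write $f=f_1-f_2$ and $g=g_1-g_2$, with four convex functions whose Lipschitz constants are at most $A([f]_2+[g]_2)$. Then
\[
\max(f,g)=\max(f_1+g_2,\,g_1+f_2)-(f_2+g_2)
\]
is again such a difference. The derivative of a convex function has variation at most twice its Lipschitz constant, which proves the claim.

The price is $V_\phi(P)=c_0$, where $c_n=0$ and
\[
v_t=\max(\phi_t,c_t),\qquad c_{t-1}=\int v_t(x_1,\dots,x_{t-1},y)\,k_t(x_{t-1},y)\,m_t(dy).
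\]
If all $[\phi_t]_r\le1$, backward induction with (\ref{k}) and (\ref{alg}) gives $[v_t]_r\le A$. Next,
\[
c_{t-1}-\bar c_{t-1}=\int(v_t-\bar v_t)\bar k_t\,d\bar m_t+\int v_t(k_t-\bar k_t)\,d\bar m_t+\int v_tk_t\,d(m_t-\bar m_t).
\]
In absolute value, the first term is at most $\|c_t-\bar c_t\|_\infty$. The second is at most $A\delta_2$ by (\ref{k}). The third vanishes for $t\notin\T$ and is at most $A\delta_r$ otherwise, by (\ref{span}) and (\ref{alg}). Since $\delta_2\le A\delta_1$, summation over $t$ gives $d_r\le A\delta_r$ for $r=1,2$. For $r=0$ the same bound follows from (\ref{k}) and $\delta_1\le\delta_0$.

Conversely, calls and digitals are themselves contracts, and $\delta_0\le nd_0$. This proves our first main result.

\begin{theorem}\label{lip}
Any two canonical models with gap $\gamma$ satisfy
\[
\delta_r/A\le d_r(P,\bar P)\le A\,\delta_r,\qquad r=0,1,2 .
\]
For $r=1,2$, the upper bound also holds for all continuation values, uniformly in the state.
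\end{theorem}

\noindent{\bf The noise-free model.}
Any marginals $(\mu_t)_{t\in\T}$ with gap $\gamma$ belong to exactly one canonical model $P^\circ$. Uniqueness is (\ref{k}) with $\delta_2=0$.

For existence, note that $C_t\ge C_\ut$ everywhere, since $C_\ut(K)=(x_0-K)^+$ outside $I_{t-1}$. By Strassen's theorem \cite{Str}, laws with equal means and increasing call curves are the marginals of a martingale $\xi_t$. Keep $\xi_t$ constant between quoted dates. Let $\xi'_t$ be an independent random walk from $x_0$, with symmetric uniform steps so small that it stays in $I_1$. Then $(1-1/N)\xi+\xi'/N$ is a martingale with values in the intervals $I_t$. It has a bounded density, hence finite entropy, and its call prices are within $A/N$ of $C_t$.

Use this martingale as a competitor in (\ref{L}), with exact quotes at $N$ equally spaced strikes. If $\alpha\to0$ fast enough as $N\to\infty$, we get $|C(\hat P)-Y|\to0$. Call curves are 1-Lipschitz, so those of $\hat P$ converge uniformly to $C_t$ and eventually have gap $\gamma/2$. By Lemma \ref{apriori}, their measures $G_t$ can be taken in the weakly compact sets $\G_t(R)$. A subsequence converges weakly, hence in $\|\cdot\|_*$ by the Arzel\`a--Ascoli theorem. By (\ref{Gam}), applied block by block, the limits define a canonical model with marginals $\mu_t$.

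If the $\log p_t$ are bounded, then $\log(dP^\circ/dQ)$ is a sum of martingale terms and bounded functions of single quoted prices. As in (\ref{pyth}), $D[P\|Q]=D[P\|P^\circ]+D[P^\circ\|Q]$ for every martingale law $P$ with these marginals. Thus $P^\circ$ is the martingale MCE solution for exact quotes at all strikes.

\section{Noisy Data: A Local Error Inequality}

By Theorem \ref{lip}, it remains to bound the error of the fitted marginals in uniform norms. Let $\cP(s,B,\gamma)$ be the class of marginals with gap $\gamma$ and $\|\log p_t\|_{C^s(I_t)}\le B$ for $t\in\T$. Here $C^s$ is the H\"older norm. For $s=0$ it is the uniform norm, and no continuity is required. We assume that the true marginals lie in this class, with $0\le s\le2$ in Sects.~5--7.

The quotes are $Y_{tj}=C_t(K_{tj})+e_{tj}$. Our only hypothesis on the errors is that, for every run of $m$ consecutive strikes of one maturity,
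\begin{equation}\label{noise}
\Big|\sum_{\rm run}e_{tj}\Big|\le\varepsilon\sqrt{mN}+\zeta m .
\end{equation}
For example, let each error be the sum of an arbitrary term bounded by $\zeta$, such as a bid--ask bias, and a random term. Suppose the random terms are independent, centered and sub-Gaussian with variance proxy $\sigma^2$, and put
\begin{equation}\label{eps}
\varepsilon=\sigma\sqrt{12\log N/N}.
\end{equation}
Each run then violates (\ref{noise}) with probability at most $2N^{-6}$. So (\ref{noise}) holds for all runs with probability at least $1-2nN^{-4}$. The rest of the argument is deterministic. Its natural length scale is
\begin{equation}\label{bs}
b_s=\max\big\{\varepsilon^{2/(2s+5)},\ \zeta^{1/(s+2)},\ 1/N\big\}.
\end{equation}

Fix a quoted date and drop its index. Let $\hat p$ and $\hat C$ be the marginal density and the call curve of $\hat P$. Put $u=\hat C-C$ and $\av f=N^{-1}\sum_jf(K_j)$. The two laws have equal masses and means. Hence $u$ is continuously differentiable on $\mathbb R$ and vanishes outside $I$, with $|u'|\le1$ and $u''=\hat p-p$. We shall often use that a subinterval $U$ of $I$ contains between $N|U|/\kappa-1$ and $\kappa N|U|+1$ strikes.

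\medskip\noindent{\bf A rough bound.}
By (\ref{k}), $D[P^\circ\|Q]\le A$. The inequality $L_\alpha[\hat P]\le L_\alpha[P^\circ]$ therefore gives $\sum_t\av{u_t^2}\le2\sum_t\av{u_te_t}+A\alpha$. Summation by parts and (\ref{noise}) give $|\av{ue}|\le A(\varepsilon+\zeta)$. Also $|u|\ge\|u\|_\infty/2$ on an interval of length $\|u\|_\infty$. Consequently
\[
\|u\|_\infty^3\le A(\av{u^2}+N^{-3})\le A(\varepsilon+\zeta+\alpha+N^{-3}).
\]
Assume from now on that
\begin{equation}\label{small}
\max(b_0,\alpha^{1/4})\le1/A,
\end{equation}
with $A$ so large that $\|u_t\|_\infty\le\min(1,\gamma/4)$ at all quoted dates. Then $\hat P$ has gap $\gamma/2$. By step 2 of the algorithm and (\ref{beta}), $\log\hat p_t=g_t+W_t-\beta_t$. The second derivatives of $W_t$ and $\beta_t$ do not depend on the gauge, so Lemma \ref{apriori} gives
\begin{equation}\label{S}
\log\hat p=g+S,\qquad|S''|\le A .
\end{equation}
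The other maturities and the martingale condition now enter only through $S$.

\medskip\noindent{\bf Localization.}
Put $z=\hat p/p$ and $J=(z-1)\log z\ge0$. Let $\varphi$ have a Lipschitz derivative on $\mathbb R$ and vanish outside $I$. Then $\int\varphi''g=\sum_j\lambda_j\varphi(K_j)$, while (\ref{foc}) reads $\alpha N\lambda_j=e_j-u(K_j)$. With (\ref{S}), this gives the exact identity
\begin{equation}\label{E}
\frac{\av{\varphi u}}\alpha+\int\varphi''\log z=\frac{\av{\varphi e}}\alpha+\int\varphi''(S-\log p).
\end{equation}
We test it with an exponentially weighted copy of $u$, a device familiar from elliptic equations. Choose a point $x_*\in I$ and a scale $b\in[1/N,1]$, and set
\[
\vartheta=\max\Big(\frac{\|u\|_\infty}{b^2},\frac{\|u'\|_\infty}b\Big),\qquad\omega=\frac\varepsilon{\sqrt b}+\zeta,\qquad w(x)=\frac1{\cosh\big((x-x_*)/(Mb)\big)},
\]
where $M\ge\max(1,12e^B\vartheta)$. In the rest of this section, $A$ does not depend on $M$. The weight satisfies $|w'|\le w/(Mb)$, $|w''|\le w/(Mb)^2$ and $\int_{\mathbb R}w=\pi Mb$. For $\varphi=wu$ it follows that, on $I$,
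\[
|\varphi|\le\vartheta b^2w,\qquad|\varphi'|\le2\vartheta bw,\qquad\varphi''=wp\,(z-1+\eta),\qquad|\eta|\le\frac{3e^B\vartheta}M\le\frac14 .
\]
We estimate the last three terms of (\ref{E}) in turn.

{\it Entropy.} For $|\eta|\le1/4$ and all $z>0$, we have $|\eta\log z|\le J/2+4\eta^2$. This is clear if $|z-1|\ge2|\eta|$. Otherwise $|z-1|\le1/2$ and $|\log z|\le2|z-1|\le4|\eta|$. Hence, with no upper or lower bound on $\hat p$,
\begin{equation}\label{t1}
\int\varphi''\log z\ge\frac12\int wpJ-\frac{A\vartheta^2b}M .
\end{equation}

{\it Noise.} By (\ref{noise}), every interval $U$ satisfies
\begin{equation}\label{nU}
|\av{{\bf 1}_Ue}|\le A(b+|U|)\,\omega .
\end{equation}
Write $\varphi(K)=-\int_K^\infty\varphi'$ for $K>x_*$ and $\varphi(K)=\int_{-\infty}^K\varphi'$ for $K\le x_*$. Exchanging sum and integral, we get
\begin{equation}\label{t2}
|\av{\varphi e}|\le A\omega\int|\varphi'(x)|\,(b+|x-x_*|)\,dx\le AM^2\vartheta b^3\omega .
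\end{equation}

{\it Bias.} Split $\log p=f_1+f_2$, with $|f_1|\le Ab^s$ and $|f_2''|\le Ab^{s-2}$. For $s=0$ take $f_2=0$. For $s>0$, extend $\log p$ to $\mathbb R$ and let $f_2$ be its convolution with an even mollifier of width $b$. Integrating the smooth part by parts twice gives
\[
\Big|\int\varphi''(S-\log p)\Big|\le Ab^{s-2}\!\int|\varphi|+Ab^s\!\int|\varphi''|\le AM\vartheta b^{s+1}+Ab^s\!\int wp\,|z-1| .
\]
Now $(z-1)^2\le(1+z)J$, and $\int w(p+\hat p)=2\int wp-\int w'u'\le AMb$. By the Cauchy--Schwarz inequality, $\int wp|z-1|\le(AMb\int wpJ)^{1/2}$. Therefore
\begin{equation}\label{t3}
\Big|\int\varphi''(S-\log p)\Big|\le\frac14\int wpJ+AM\vartheta b^{s+1}+AMb^{2s+1}.
\end{equation}

Substituting (\ref{t1}), (\ref{t2}) and (\ref{t3}) into (\ref{E}), we arrive at the local error inequality
\begin{equation}\label{K}
\frac{\av{wu^2}}\alpha+\frac14\int wpJ\le Ab\Big[\frac{\vartheta^2}M+\frac{M^2\vartheta b^2\omega}\alpha+M\vartheta b^s+Mb^{2s}\Big].
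\end{equation}

\section{Stability Plateau and Optimal Smoothing}

Two choices of the scale $b$ in (\ref{K}) give our upper bounds.

\medskip\noindent{\bf Arbitrary $\alpha$.}
Take $b=\|u\|_\infty^{1/2}$ and let $x_*$ maximize $|u|$. Since $\hat p\ge0$, we have $u''\ge-e^B$, so $u(x+v)\ge u(x)+vu'(x)-e^Bv^2/2$. The choice $v=e^{-B}u'(x)$ gives
\begin{equation}\label{semi}
\|u'\|_\infty\le2e^{B/2}\,b .
\end{equation}
Suppose that $b\ge4\kappa e^{B/2}/N$. We have $1\le\vartheta\le2e^{B/2}$, so we may take $M=24e^{3B/2}$. Within distance $b/(2\vartheta)$ of $x_*$ we have $|u|\ge b^2/2$ and $w\ge1/2$. This interval lies in $I$ and contains at least $Nb/A$ strikes. Thus $\av{wu^2}\ge b^5/A$, and (\ref{K}) becomes
\[
b^4\le A\,(\alpha+\varepsilon b^{3/2}+\zeta b^2).
\]
Hence $b\le A\max(b_0,\alpha^{1/4})$. This bound is also true when $b<4\kappa e^{B/2}/N$. With (\ref{semi}), the distances between the marginals of $\hat P$ and $P^\circ$ satisfy
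\begin{equation}\label{plateau}
\delta_r\le A\max(b_0,\alpha^{1/4})^r,\qquad r=1,2 .
\end{equation}

\medskip\noindent{\bf Matched $\alpha$.}
Now let $\alpha=b^4$ with $b_s\le b\le1/A$. This is the relation between penalty and bandwidth known for cubic smoothing splines \cite{Sil}. Then $b\ge b_0$, so (\ref{small}) holds and (\ref{plateau}) gives $\vartheta\le A$. Also $\omega\le2b^{s+2}$.

Let $x_*$ be a point where the maximum defining $\vartheta$ is attained. Let $U\subset I$ be an interval of length $6\kappa b$ containing $x_*$. On $U$ we have $w\ge1/\cosh(6\kappa)$ for every $M\ge1$. Moreover $\int_U\hat p\le\int_Up+2\|u'\|_\infty\le Ab$. By the Cauchy--Schwarz inequality, the oscillation of $u'$ on $U$ is at most
\[
\int_U|\hat p-p|\le A\Big(b\int wpJ\Big)^{1/2}.
\]
Each outer third of $U$ contains at least $Nb$ strikes, and hence a strike where $u^2\le A\av{wu^2}/b$. By the mean value theorem, $b^2u'^2\le A\av{wu^2}/b$ at some point between these two strikes. These facts bound $u$ and $u'$ on all of $U$. At $x_*$ they give
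\[
\vartheta^2b\le A\Big[\frac{\av{wu^2}}{b^4}+\int wpJ\Big].
\]
Combining this with (\ref{K}), we obtain
\[
\vartheta^2\le A\big[\vartheta^2/M+M^2\vartheta b^s+Mb^{2s}\big],
\]
with $A$ independent of $M$. Fix a large admissible constant $M$ to absorb the first term on the right. Then $\vartheta\le Ab^s$, that is,
\begin{equation}\label{matched}
\delta_2\le Ab^{s+2},\qquad\delta_1\le Ab^{s+1}.
\end{equation}

Finally, let $s>0$ and let $U\subset I$ be any interval of length $b$. The function $g'$ jumps by $\lambda_j=(e_j-u(K_j))/(\alpha N)$ at $K_j$. By (\ref{nU}) and (\ref{matched}), its oscillation on $U$ is at most $Ab^{-3}(\omega+\|u\|_\infty)\le Ab^{s-1}$. Therefore $\log z=g+S-f_1-f_2$ is within $Ab^s$ of an affine function on $U$.

On each outer third of $U$ we have $|\int(z-1)p|\le2\|u'\|_\infty\le Ab^{s+1}$. Since $z$ is continuous, each outer third contains a point where $|z-1|\le Ab^s\le1/2$. The affine function is thus bounded by $Ab^s$ at two points at least $b/3$ apart, and hence on all of $U$. This proves $\delta_0\le Ab^s$.

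Theorem \ref{lip} converts these bounds into bounds on prices and transition densities. If (\ref{small}) fails, part (i) below is trivial, because $d_1,d_2\le1$. We have proved our second main result.

\begin{theorem}\label{rates}
Let the true marginals belong to $\cP(s,B,\gamma)$, $0\le s\le2$, and let the errors satisfy (\ref{noise}).

(i) For every $\alpha>0$ and $r=1,2$,
\[
d_r(\hat P,P^\circ)\le A\max(b_0,\alpha^{1/4})^r .
\]

(ii) If $s>0$ and $\alpha=b^4$ with $b_s\le b\le1/A$, then for $r=0,1,2$,
\[
d_r(\hat P,P^\circ)\le A\,b^{s+r}.
\]
\end{theorem}

Part (i) establishes a stability plateau for prices, and shows that it has no lower edge: every $\alpha\in(0,b_0^4]$ gives the same bound. For noise as in (\ref{eps}), this range includes all $h\le\varepsilon^{-2/5}$. Overfitting may create spurious peaks in the implied densities, as observed in \cite{BK,Hal}, but it cannot spoil this bound on Bermudan prices.

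\section{Unknown Noise Variance}

Suppose that all $N'=|\T|N$ quotes share an unknown variance. Integrating the Gaussian likelihood against the Jeffreys prior $d\sigma/\sigma$ gives the effective Lagrangian
\[
L_{\rm J}[P]=hD[P\|Q]+\frac{N'}2\log\Sigma(P),\qquad\Sigma(P)=\frac{|C(P)-Y|^2}{N'} .
\]
The logarithm destroys convexity, which is why this prior was not pursued in \cite{Hal}.\footnote{There each quote has its own variance. With independent Jeffreys priors, the Lagrangian equals $-\infty$ as soon as one quote is matched exactly, so some pooling is needed.} We show that it does not matter which stationary point an optimizer finds.

Call a martingale law $P$ {\it stationary} if it has finite entropy, $\Sigma(P)>0$, and the one-sided derivative of $L_{\rm J}$ at $P$ towards every martingale law of finite entropy is non-negative. These derivatives are $h$ times those of the convex functional $L_\alpha$ with
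\begin{equation}\label{self}
\alpha N=h\,\Sigma(P).
\end{equation}
So the stationary laws are exactly the MAP solutions that satisfy (\ref{self}). At least one exists if $\inf_P\Sigma(P)>0$, because the continuous function $\alpha\mapsto\alpha N-h\Sigma(\hat P)$ then changes sign.

Runs of length one in (\ref{noise}) give $|e_{tj}|\le\varepsilon\sqrt N+\zeta$. Also $\delta_2\le Ad_2$ for any two models. Hence every stationary law satisfies
\[
\sqrt\alpha\le\sqrt h\,\varepsilon+\sqrt{h/N}\,(\zeta+Ad_2).
\]
By Theorem \ref{rates}(i), $d_2\le A(b_0^2+\sqrt\alpha)$. If $h\le\varepsilon^{-2/5}$, then $\sqrt h\,\varepsilon\le b_0^2$. If $h/N$ is also small enough, the term $\sqrt\alpha$ on the right can be absorbed, leaving $\sqrt\alpha\le Ab_0^2$. Theorem \ref{rates}(i) now gives the following.

\begin{theorem}\label{jeff}
Under the hypotheses of Theorem \ref{rates}, let $0<h\le\min(\varepsilon^{-2/5},N/A)$. Then every stationary law $P$ of $L_{\rm J}$ satisfies $d_r(P,P^\circ)\le Ab_0^r$ for $r=1,2$.
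\end{theorem}

\section{Optimality of the Rates}

We now show that no estimator is more accurate, using the classical construction of nonparametric regression \cite{Sto,Tsy}. Let the errors be independent $N(0,\sigma^2)$ variables, with $0\le\sigma\le1$. Take $\zeta=0$, $\varepsilon$ as in (\ref{eps}), and any $s\ge0$.

Assume that $\cP(s,B/2,2\gamma)$ is non-empty. This holds for all large $B$ and small $\gamma$. Indeed, $P_\lambda$ with $\lambda=0$ has smooth positive marginal densities, and it has a positive gap because its kernels charge both sides of every $K\in I_{t-1}$.

Fix a member of this smaller class and a non-zero $\Psi\in C_c^\infty(0,1)$. For disjoint intervals $(y_k,y_k+b)\subset I_n$ with $b\le1$, consider the alternative terminal densities
\begin{equation}\label{bump}
p_n(y)+\eta\,b^s\,\Psi''\big((y-y_k)/b\big).
\end{equation}
Each has the same mass and mean as $p_n$, and its call curve is shifted by $\eta b^{s+2}\Psi((K-y_k)/b)$. The perturbation has $C^s$ norm at most $A\eta$. For a small constant $\eta$, all these alternatives therefore lie in $\cP(s,B,\gamma)$. By Theorem \ref{lip}, their canonical models are at $d_r$-distance at least $\eta b^{s+r}/A$ from each other and from the unperturbed model. An estimator whose error is less than half this distance identifies the true model.

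If $b_s=1/N$, take $b=1/(\kappa N)$ and put one bump between two adjacent strikes. The perturbed and unperturbed models generate the same data, so one of them is misidentified with probability at least $1/2$.

Otherwise take $b=b_s=\varepsilon^{2/(2s+5)}$ and $m=\lfloor|I_n|/b\rfloor$ bumps. Since $\sigma\le1$, we have $\log m\ge(\log N)/A$ for large $N$. Each bump affects at most $ANb$ quotes. The relative entropy between any two laws of the data is thus at most
\[
A\eta^2Nb^{2s+5}/\sigma^2\le A\eta^2\log N .
\]
By Fano's inequality, some alternative is misidentified with probability at least $1-(A\eta^2\log N+\log2)/\log m$. This exceeds $1/2$ for small $\eta$ and large $N$. We conclude:

\begin{theorem}\label{lower}
Under the assumptions of this section, let $N\ge A$ and $r\in\{0,1,2\}$. For any rule that estimates contract prices ($r=1,2$) or transition densities ($r=0$) from the quotes, there are marginals in $\cP(s,B,\gamma)$ for which its $d_r$-error is at least $b_s^{s+r}/A$ with probability at least $1/2$.
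\end{theorem}

Theorem \ref{rates} with $\alpha=b_s^4$ is therefore sharp, including the logarithm, uniformly in $0\le\sigma\le1$. Theorem \ref{jeff} is sharp for $s=0$.

For $s>2$, the optimal Bermudan rate is reached by smoothing the quotes first. Let the strikes be equally spaced and let $\sigma>0$ be fixed. For a regression function in a H\"older ball of order $s+2$, a local polynomial estimator has expected uniform error $O((\log N/N)^{(s+2)/(2s+5)})$ \cite[Theorem 1.8]{Tsy}. Use its values as the quotes in (\ref{L}), with $\alpha=N^{-4}$. Theorem \ref{rates}(i) applies with $\varepsilon=0$ and $\zeta$ equal to that uniform error, and gives $d_2\le A(\zeta+N^{-2})$. The minimax Bermudan rate is thus $(\log N/N)^{(s+2)/(2s+5)}$ for every $s\ge0$.

\section{Examples and Limitations}

Every payoff that is convex and Lipschitz in each price has finite norm $[\,\cdot\,]_2$. This covers the Bermudan put and its Asian and lookback versions,
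\[
(K_t-x_t)^+,\qquad\Big(K_t-\frac1t\sum_{i\le t}x_i\Big)^+,\qquad\max_{i\le t}x_i-x_t .
\]
Multiplying by a discretely monitored barrier indicator leaves $[\,\cdot\,]_1$ finite. For $s=2$ and fixed noise, the errors of Bermudan prices, barrier prices and transition densities are the powers $4/9$, $1/3$ and $2/9$ of $\log N/N$. With exact quotes they are $N^{-4}$, $N^{-3}$ and $N^{-2}$. For $s=0$, Theorem \ref{lower} shows that the transition densities cannot be estimated consistently in the uniform norm. Bermudan prices still converge at the rate $(\log N/N)^{2/5}$.

To see why Theorem \ref{lip} is stated in terms of call prices, add all the bumps in (\ref{bump}) at once, with $s=0$. This imitates an overfitted density. The relative entropy of the perturbed and unperturbed marginals is of order $1$, their Wasserstein distance $\int|F_n-\bar F_n|$ is of order $b$, and their call curves differ by order $b^2$. An entropy bound gives no convergence as $b\to0$. Even a Lipschitz bound in the Wasserstein distance would give only $b$. Theorem \ref{lip} gives the true order $b^2$.

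Our results concern one asset and finitely many dates, with strikes that fill nested bounded ranges. The constants may grow quickly with the number of dates, with $B$ and with $1/\gamma$, and we have not optimized them. Part (ii) of Theorem \ref{rates} uses $s$ and the noise level to choose $\alpha$. Unbounded price ranges and continuous exercise are not covered. Finally, the bounds control the error caused by noisy and discrete quotes. The dependence of $P^\circ$ on the reference law $Q$ is a separate model risk, which European quotes cannot remove.

\end{document}
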